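\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ah}{\widehat{A}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\hwe}{hwe}
\DeclareMathOperator{\wwe}{wwe}

\title[Repair of the MacWilliams identities]{Vector-Valued Weights and the \\ Coarsest Repair of the MacWilliams Identities}
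\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the MacWilliams identities fail for a weight, they can be restored by counting codewords according to a finer partition. This paper finds the coarsest such partition, for every weight on every finite abelian group and in every length. The answer comes from a classification of the additive enumerators, in any number of variables, that satisfy MacWilliams identities. Over local rings, the classification persists when one asks only that the enumerator of a linear code determine that of its dual.
\end{abstract}

\maketitle

\section{Introduction}

For a linear code $C \subseteq \F_q^n$, the MacWilliams identities \cite{MW} compute the Hamming weight enumerator of the dual code from that of $C$:
\[ \hwe_{C^\perp}(X,Y) = \frac{1}{\size{C}} \hwe_C(X+(q-1)Y, X-Y). \]
For other weights, summed over the coordinates, there is usually no such formula. Wood \cite{W24} proved this for many weights on finite chain rings and matrix rings. The customary repair is to record more about each codeword than its weight. The complete enumerator always works, but it has one variable for every letter of the alphabet. How much really has to be recorded?

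Let $w$ be a weight on a finite abelian group $A$. The partitions of $A^n$ that carry MacWilliams identities in both directions are the reflexive ones. So the problem is to find the coarsest reflexive partition of $A^n$ that refines the partition by weight. Theorem~\ref{thm:repair} solves it for all $A$, $w$ and $n$, with no assumption on the form of the refinement.

The answer can be read off in length one. Suppose $w$ is not a sum of weights on two complementary subgroups, and set aside some explicit weights on $\Z/4\Z$ and $(\Z/4\Z)^2$. Let $\PP$ be the coarsest reflexive partition of $A$ on whose blocks $w$ is constant. Then every reflexive partition of $A^n$ that determines the weight of a word also determines how many of its entries lie in each block of $\PP$. Thus a weight with $d$ nonzero values requires at least $\binom{n+d}{d}$ blocks, although an integer-valued weight takes only $O(n)$ values on $A^n$. We also learn the exact lengths in which no repair is needed, Corollary~\ref{cor:length}. For example, the homogeneous weight on $M_{2\times 2}(\F_q)$, $q>2$, has a linear MacWilliams transform in length $n$ if and only if $n<q^2-q$, Example~\ref{ex:threshold}.

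To obtain these results we let weights take values in a vector space. Their enumerators then have several variables, and they include the usual weight enumerators, the partition enumerators, and everything additive in between. Theorem~\ref{thm:classification} says that such a weight has MacWilliams identities in all lengths if and only if, after a linear change of its values, it is a direct sum of atoms of three kinds:
\begin{itemize}
\item the counting functions of a reflexive partition;
\item the Lee weight on $\Z/4\Z$;
\item a weight on $(\Z/4\Z)^2$ with one, two or three components.
\end{itemize}
Atoms with the same structure constants may share their variables. In particular, the identities can always be written as a linear substitution, and if $A$ has no element of order $4$, they all come from partitions. The third atom shows that the Gray images of dual $\Z/4\Z$-linear codes satisfy the binary MacWilliams identities for biweight enumerators, Example~\ref{ex:gray}.

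For linear codes over a ring one may ask, as Wood does, only that one enumerator determine the enumerator of the dual code, by any rule at all. Theorem~\ref{thm:oneway} finds the least information that can do this, and Theorem~\ref{thm:twoway} shows that no new identities arise. For these weaker conditions we assume that the weight does not split along an idempotent of the ring. This is automatic for local rings, and it cannot be omitted, Example~\ref{ex:split}.

The main argument uses singletons, that is, words with one nonzero entry. Add to a long word a singleton whose weight cannot be broken up, and count the ways in which the total weight can change by a given amount. The count is a sum over the coordinates. For a reflexive weight it also depends only on the weight of the word, so it is an affine function of that weight. These affine functions are rigid enough to recover the group and the weight.

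The paper has three parts. The first sets up vector-valued weights and their duals. The second proves the classification and the repair theorem for finite abelian groups. The third treats linear codes over finite rings and gives examples.

\part{Generalities}

\section{Preliminaries}

This section fixes notation for Fourier transforms, partitions and weights.

Throughout, $A$ is a nonzero finite abelian group and $\ah$ is its character group. Both are written additively, and $\langle a,b\rangle \in \C^\times$ is the value of $b \in \ah$ at $a \in A$. The pairing extends multiplicatively to $A^n \times \ah^n$. The dual of a subgroup $C \subseteq A^n$ is $C^\perp = \{y \in \ah^n : \langle x,y\rangle = 1 \text{ for all } x \in C\}$. The Fourier transform of a function $f$ on $A$ is $\ft f(b) = \sum_a \langle a,b\rangle f(a)$, and likewise with $A$ and $\ah$ exchanged. It turns convolutions into products, and applying it twice gives $\size{A} f(-a)$. For a function $f$ on $\ah^n$, the Poisson summation formula is
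\begin{equation} \label{eq:poisson}
\sum_{y \in C^\perp} f(y) = \frac{1}{\size{C}} \sum_{x \in C} \ft f(x).
\end{equation}

Let $\PP$ be a partition of $A$, with $\size{\PP}$ blocks, and let $F(\PP)$ be the space of complex functions that are constant on the blocks. The \emph{dual partition} $\PP^*$ is the coarsest partition of $\ah$ such that $\ft{F(\PP)} \subseteq F(\PP^*)$. The next lemma is standard; see \cite{ZE, GL}.

\begin{lem} \label{lem:partitions}
The partition $\PP^{**}$ refines $\PP$, and $\size{\PP^*} \geq \size{\PP}$. If $\QQ$ refines $\PP$, then $\QQ^*$ refines $\PP^*$. The following are equivalent:
\begin{enumerate}
\item $\PP^{**} = \PP$;
\item $\size{\PP^*} = \size{\PP}$;
\item $\ft{F(\PP)} = F(\QQ)$ for some partition $\QQ$ of $\ah$;
\item $F(\PP)$ contains the indicator function of $\{0\}$ and is closed under convolution.
\end{enumerate}
When they hold, they also hold for $\PP^*$, and negation permutes the blocks of $\PP$.
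\end{lem}

\begin{proof}
The spaces $F(\PP)$ and $F(\PP^*)$ are closed under complex conjugation. So for $f \in F(\PP)$, the space $F(\PP^*)$ contains the transform of $a \mapsto f(-a)$ as well as that of $f$. The claims now follow from Fourier inversion and the fact that the unital subalgebras of $\C^{\ah}$ are the spaces $F(\QQ)$.
\end{proof}

Such a partition is \emph{reflexive}. By (4), the orbits of a group of automorphisms of $A$ form a reflexive partition. By \eqref{eq:poisson}, the distribution of $C$ over a reflexive partition and the distribution of $C^\perp$ over its dual are related by an invertible linear transform.

\begin{defn}
A \emph{weight} on $A$ is a function $w$ from $A$ to a $\Q$-vector space $\Lambda$ such that $w(0)=0$ and, for some $\Q$-linear map $\ell: \Lambda \to \R$, we have $\ell(w(a))>0$ for all $a \neq 0$. The \emph{rank} of $w$ is the dimension of the span of its values.
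\end{defn}

Put $w(x) = \sum_k w(x_k)$ for $x \in A^n$, and let $\PP_n(w)$ be the partition of $A^n$ into level sets of $w$. The \emph{$w$-weight enumerator} of $C \subseteq A^n$ is
\[ \wwe^w_C = \sum_{x \in C} t^{w(x)}. \]
It lies in the group ring $\C[\Lambda]$, an integral domain with basis $t^\gamma$, $\gamma \in \Lambda$.

Positive integer-valued weights have rank one. Positive real-valued weights are included too, and they may have higher rank. If $\PP$ has blocks $P_0=\{0\}$ and $P_i$, $i \in I$, its \emph{partition weight} sends $P_i$ to the basis vector $e_i \in \N^I$. This weight counts the entries of a word in each block, so its enumerator is the partition enumerator of $\PP$.

We say that $w$ \emph{refines} a function $u$ if $u = \phi \circ w$ for a $\Q$-linear map $\phi$. Two weights are \emph{equivalent} if each refines the other.

\begin{lem} \label{lem:linear}
Let $u$ be a function from $A$ to a $\Q$-vector space, with $u(0)=0$. Then $w$ refines $u$ if and only if, for every $n$, the sum $\sum_k u(x_k)$ is constant on the blocks of $\PP_n(w)$.
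\end{lem}

\begin{proof}
Necessity is clear. Conversely, take a relation $\sum_a \theta(a) w(a) = 0$ with integer coefficients. The positive and negative parts of $\theta$ give two words of equal weight, which we pad with zeros to the same length. Hence $\sum_a \theta(a) u(a) = 0$.
\end{proof}

\section{MacWilliams identities}

In this section we dualize weights, reduce the repair problem to a classification problem, and describe earlier work.

For $b \in \ah$ and $y \in \ah^n$, put
\[ K^w_b = \sum_{a \in A} \langle a,b\rangle\, t^{w(a)}, \qquad K^w_y = \prod_{k=1}^n K^w_{y_k} = \sum_{x \in A^n} \langle x,y\rangle\, t^{w(x)} . \]
Each $K_y^w$ equals $1$ plus terms whose exponents have $\ell>0$. So these elements generate a torsion-free multiplicative group in the field of fractions of $\C[\Lambda]$. Write that group additively and embed it in a $\Q$-vector space. The \emph{dual weight} $w^*$ sends $b$ to the element $K^w_b/K^w_0$ of this space.

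\begin{lem} \label{lem:dual}
The function $w^*$ is a weight on $\ah$, and $\PP_n(w^*) = \PP_n(w)^*$ for every $n$.
\end{lem}

\begin{proof}
Substitute $e^{z\ell(\gamma)}$ for $t^\gamma$. Then $K^w_b$ becomes a nonzero analytic function of $z$, which vanishes at $z=0$ exactly when $b \neq 0$. The order of vanishing at $0$ is the required linear map. The coefficients of $K_y^w$ are the transforms, at $y$, of the indicator functions of the blocks of $\PP_n(w)$. This gives the second claim.
\end{proof}

Call a weight $w$ \emph{reflexive} if $\PP_n(w)$ is reflexive for every $n$.

\begin{prop} \label{prop:hull}
For every weight $w$ there is a reflexive weight $\overline w$ such that, for every $n$, $\PP_n(\overline w)$ is the coarsest reflexive partition refining $\PP_n(w)$. Every reflexive weight that refines $w$ refines $\overline w$.
\end{prop}

\begin{proof}
Start with $w$ and repeatedly take the double dual. By the three preceding lemmas, each weight in the sequence refines the one before. The ranks are less than $\size A$, so some term $\overline w$ is equivalent to the next, and is therefore reflexive. If a reflexive partition $\QQ$ refines $\PP$, then $\QQ = \QQ^{**}$ refines $\PP^{**}$. So a reflexive partition refining $\PP_n(w)$ refines $\PP_n(\overline w)$. The last claim follows from Lemma~\ref{lem:linear}.
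\end{proof}

We call $\overline w$ the \emph{hull} of $w$. The iteration is a Fourier version of the stabilization of Weisfeiler and Leman \cite{WL}. Its point is that it never leaves the class of additive weights, provided they may be vector-valued. It remains to classify the reflexive ones.

The known reflexive weights come from a few sources. The partition weight of a reflexive partition is reflexive, by Delsarte's extension of association schemes \cite{Del}; see also \cite{ZE, GL}. The Lee weight on $\Z/4\Z$ is treated in \cite{HKCSS}, the Doob metrics by Krotov \cite{Kr}, and the homogeneous weight on $M_{2\times2}(\F_2)$ in \cite{W24}. Failures of the identities, all for weights of rank one, are proved for the Lee weight in \cite{AW}, for the homogeneous weight in \cite{W23}, for many weights with maximal symmetry in \cite{W24}, and for generic weights on finite fields in \cite{W26}.

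The closest work on the repair problem is that of Bariffi, Cavicchioni and Weger \cite{BCW}. They seek the coarsest reflexive symmetrized partition, and they find it for the Lee, homogeneous and subfield weights on chain rings. A related question about Cartesian products of graphs is studied in \cite{CGGP}, where factors with equal intersection numbers are pooled much as our atoms are. In rank one, the graph of Section~\ref{sec:singletons} has the parameters of a Hamming graph, and such graphs were classified by Egawa \cite{Eg}. We will not need his theorem. The use of singletons, and of codes given by multiplicity functions, follows \cite{W24}.

\part{Finite Abelian Groups}

\section{Definitions and a positive result}

This section defines the weights that will turn out to be all the reflexive ones.

Let $\{P_i\}$, $i \in I \cup \{0\}$, be a reflexive partition of a nonzero finite abelian group, with $P_0=\{0\}$. Its \emph{structure constants} are the numbers $p_{il}^j = \size{\{s \in P_i : a-s \in P_l\}}$, where $a \in P_j$.

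\begin{defn} \label{def:atom}
An \emph{atom} is one of the following weights $w: H \to \N^I$. Each has a degree $N$ and a model, which is a reflexive partition indexed by $I \cup \{0\}$.
\begin{enumerate}
\item A \emph{partition atom} is the partition weight of a reflexive partition of $H$. That partition is the model, and $N=1$.
\item The \emph{Lee atom} has $H=\Z/4\Z$, $w(\pm1)=1$ and $w(2)=2$. The model is the partition of $\Z/2\Z$ into points, and $N=2$.
\item A \emph{Shrikhande atom} has $H \cong (\Z/4\Z)^2$, with generators $s_1,s_2,s_3$ whose sum is zero. The model is any partition of the Klein group $\{0,c_1,c_2,c_3\}$ having $\{0\}$ as a block, and $N=2$. If $\epsilon_j \in \N^I$ is the partition weight of $c_j$, then
\[ w(\pm s_j)=\epsilon_j, \quad w(2s_j)=2\epsilon_j, \quad w(s_j-s_k)=\epsilon_j+\epsilon_k \quad (j \neq k). \]
\end{enumerate}
The \emph{type} of an atom is the array of structure constants of its model.
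\end{defn}

In (3), each nonzero element of $H$ is listed once, and the model is reflexive because it is an orbit partition. When $\size I=1$, the weight is the distance from $0$ in the Shrikhande graph.

\begin{defn}
A weight has \emph{composition type} if $A = \bigoplus_\nu H_\nu$ and $w(\sum_\nu a_\nu) = \sum_\nu w^\nu(a_\nu)$, where
\begin{itemize}
\item each $w^\nu : H_\nu \to \N^{I_\nu}$ is an atom;
\item any two of the index sets $I_\nu$ are equal or disjoint;
\item atoms with the same index set have the same type.
\end{itemize}
\end{defn}

To an atom attach the monomials $f_Z(a) = Z_0^{N - \sum_i w_i(a)} \prod_{i \in I} Z_i^{w_i(a)}$. For a weight of composition type, multiply the monomials of the atoms, using one set of variables (including its own $Z_0$) for each index set. Extend $f_Z$ multiplicatively to $A^n$. Then $\sum_{x \in C} f_Z(x)$ is a homogeneous form of $\wwe^w_C$.

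\begin{thm} \label{thm:positive}
Let $w$ have composition type. There are an invertible linear substitution $Z \mapsto \xi(Z)$ and monomials $h_Z(b)$, $b \in \ah$, such that $\ft{f_Z} = h_{\xi(Z)}$. The weight $w$ is reflexive, and every subgroup $C \subseteq A^n$ satisfies
\[ \sum_{x \in C} f_Z(x) = \frac{1}{\size{C^\perp}} \sum_{y \in C^\perp} h_{\xi(Z)}(y). \]
\end{thm}

\begin{proof}
For a partition atom, $\ft{f_Z}(b) = \sum_i Z_i \ft{1_{P_i}}(b)$. As $b$ varies, we obtain $\size I+1$ independent linear forms $\xi_k(Z)$. They are the homomorphisms from the convolution algebra $F(\PP)$ to $\C$, so they depend only on the type.

We check that for the other atoms $\ft{f_Z}(b)$ is a product of two of the forms of the model. For the Lee atom, the values are $(Z_0 \pm Z_1)^2$ and $(Z_0+Z_1)(Z_0-Z_1)$. For a Shrikhande atom it suffices to treat the finest model, since the others follow by identifying variables. Put $\zeta_j = \langle s_j,b\rangle$. These are fourth roots of unity with product $1$, and
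\[ \ft{f_Z}(b) = Z_0^2 + \sum_j \bigl( (\zeta_j+\bar\zeta_j) Z_0Z_j + \zeta_j^2 Z_j^2 \bigr) + \sum_{j<k} (\zeta_j\bar\zeta_k+\bar\zeta_j\zeta_k) Z_jZ_k . \]
If all $\zeta_j$ are real, this is $(Z_0+\sum_j \zeta_jZ_j)^2$. Otherwise exactly one is real, say $\zeta_1=\varepsilon$. Then $\zeta_3=-\varepsilon\zeta_2$, and
\begin{equation} \label{eq:shrikhande}
\ft{f_Z}(b) = (Z_0+\varepsilon Z_1+Z_2+\varepsilon Z_3)(Z_0+\varepsilon Z_1-Z_2-\varepsilon Z_3).
\end{equation}
Each factor is one of the four forms of the Klein group.

Multiplying over the atoms gives $\ft{f_Z} = h_{\xi(Z)}$, and Poisson summation gives the identity. As $Z$ runs over complex values, the functions $f_Z$ on $A^n$ span $F(\PP_n(w))$. The functions $h_{\xi(Z)}$ span $F(\QQ)$, where $\QQ$ partitions $\ah^n$ according to the monomial $h_Z(y)$. So $\PP_n(w)$ is reflexive by Lemma~\ref{lem:partitions}.
\end{proof}

\section{Analysis of singletons} \label{sec:singletons}

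In this section $w$ is a reflexive weight on $A$. We attach a graph to $w$ and determine its local structure.

Let $\Sigma$ be the monoid generated by the values of $w$. A nonzero element of $\Sigma$ is \emph{irreducible} if it is not a sum of two nonzero elements. By positivity, the irreducibles generate $\Sigma$, and each is a value of $w$. List them as $e_i$, $i \in I$, and put
\[ S_i = \{a \in A : w(a)=e_i\}, \qquad S = \bigcup_{i \in I} S_i . \]
The words of weight $e_i$ are exactly the singletons whose nonzero entry lies in $S_i$.

Negation permutes the blocks of each $\PP_n(w)$. By Lemma~\ref{lem:linear}, it induces an automorphism of $\Sigma$, so $-S_i = S_{i^*}$ for an involution $i \mapsto i^*$ of $I$. Let $\Gamma$ be the Cayley graph of $A$ with respect to $S$. An element $s \in S_i$, and any step from $a$ to $a+s$, has \emph{color} $i$. For $\gamma \in \Lambda$, put
\[ M_{i,\gamma}(a) = \size{\{ s \in S_i : w(a+s) - w(a) = \gamma \}} . \]

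\begin{lem} \label{lem:affine}
The number $M_{i,\gamma}(a)$ is an affine function of $w(a)$.
\end{lem}

\begin{proof}
Let $x \in A^n$ have weight $\alpha$. Then $\sum_k M_{i,\gamma}(x_k)$ counts the words $y$ with $w(y)=e_i$ and $w(x+y)=\alpha+\gamma$. This is the value at $x$ of the convolution of the indicator functions of $\{w = \alpha+\gamma\}$ and $\{w = e_{i^*}\}$. By reflexivity it is the same for all $x \in A^n$ of weight $\alpha$. Apply Lemma~\ref{lem:linear} to $M_{i,\gamma} - M_{i,\gamma}(0)$.
\end{proof}

\begin{lem} \label{lem:steps}
The $e_i$ are linearly independent. Write $w = \sum_i w_i e_i$, with $w_i(a) \in \N$, and put $\rho = \sum_i w_i$.
\begin{enumerate}
\item $\Gamma$ is connected, and $\rho(a)$ is the distance from $0$ to $a$.
\item Every shortest path from $0$ to $a$ has $w_i(a)$ steps of color $i$.
\item Exactly $w_i(a)$ elements $s \in S_i$ satisfy $\rho(a-s)<\rho(a)$.
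\end{enumerate}
Moreover, a step of color $i$ that raises $\rho$ adds $e_i$ to $w$.
\end{lem}

\begin{proof}
The function $M_{i^*,-e_i}$ vanishes at $0$, so it is linear in $w$. If $a \in S_j$ and $w(a-s)+e_i=e_j$, then irreducibility forces $s=a$ and $i=j$. So this function has the value $\delta_{ij}$ on $S_j$. Hence the $e_i$ are independent, and
\begin{equation} \label{eq:down}
M_{i^*,-e_i} = w_i .
\end{equation}

An affine function of $w$ that vanishes on $S \cup \{0\}$ is zero. So if a step of color $i$ changes $w$ by $\gamma$, the same is true of a step of color $i$ from some $a \in S \cup \{0\}$. Such a step lowers $\rho$ only if it ends at $0$, and then $\gamma=-e_{i^*}$. Thus every step of color $i$ that lowers $\rho$ changes $w$ by $-e_{i^*}$. Reversing steps, every step of color $i$ that raises $\rho$ changes $w$ by $e_i$. Together with \eqref{eq:down}, this gives (3). It also shows that a step changes $\rho$ by at most one, and that $\rho$ can be lowered from any $a \neq 0$. Now (1) and (2) follow.
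\end{proof}

Call a step \emph{ascending} if it raises $\rho$.

\begin{lem} \label{lem:families}
There are a partition of $I$ into subsets $J$, called \emph{families}, and positive integers $N_J$ and $k_i$, such that the number of ascending steps of color $i \in J$ from $a$ is
\[ k_i \Bigl( N_J - \sum_{j \in J} w_j(a) \Bigr). \]
If $q_J = 1+\sum_{i \in J} k_i$, then $\size A = \prod_J q_J^{N_J}$.
\end{lem}

\begin{proof}
The number in question is $B_i(a) = M_{i,e_i}(a)$. By Lemma~\ref{lem:affine}, $B_i = \size{S_i} - \sum_j \beta_{ij} w_j$ with integers $\beta_{ij}$. Starting at $0$, take ascending steps of color $i$ for as long as possible. Each lowers $B_i$ by $\beta_{ii}$, and the process ends, with $B_i=0$. So $k_i = \beta_{ii}$ is positive and divides $\size{S_i}$.

Count the pairs $(s,s') \in S_i \times S_j$ with $\rho(a+s+s')=\rho(a)+2$, first choosing $s$ and then choosing $s'$ first. We get $B_i(B_j-\beta_{ji}) = B_j(B_i-\beta_{ij})$, that is,
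\begin{equation} \label{eq:commute}
\beta_{ji} B_i = \beta_{ij} B_j .
\end{equation}
Put $i$ and $j$ in the same family when $B_i$ and $B_j$ are proportional. Since $B_j(0)>0$, \eqref{eq:commute} shows that $\beta_{ij}=0$ for colors in different families. Suppose $B_j=cB_i$. Then $c>0$, and $\beta_{jl}=c\beta_{il}$ for all $l$. So $\beta_{ji}=ck_i$, while \eqref{eq:commute} gives $\beta_{ji}=c\beta_{ij}$. Hence $\beta_{ij}=k_i$ and $k_j=ck_i$. It follows that $B_i/k_i=B_j/k_j$, which proves the formula.

Let $n_\alpha$ be the number of elements of weight $\alpha \in \N^I$. Counting ascending steps of color $i \in J$ from both ends gives
\[ (\alpha_i+1)\, n_{\alpha+e_i} = k_i \Bigl(N_J - \sum_{j \in J}\alpha_j\Bigr) n_\alpha, \qquad n_0=1. \]
The coefficients of $\prod_J (1+\sum_{i \in J} k_it_i)^{N_J}$ satisfy the same recursion. Set all $t_i=1$ to obtain $\size A$.
\end{proof}

Let $L$ be the subgraph of $\Gamma$ induced on $S$. Write $L(s)$ for the set of neighbors of $s$ in $L$; it is closed under $x \mapsto s-x$. The set $L(s) \cup \{s\}$ consists of the elements of $S$ that give non-ascending steps from $-s$. So Lemma~\ref{lem:families} implies:
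\begin{equation} \label{eq:nbhd}
\parbox{0.85\textwidth}{For each $s \in S$ there is a family $J$ such that $L(s) \cup \{s\}$ has exactly $k_i$ elements of each color $i \in J$, and no others.}
\end{equation}
In particular, each component of $L$ has its colors in one family $J$, and is regular of degree $q_J-2$.

For $z \notin S \cup \{0\}$, put $\Delta(z) = \{s \in S : z-s \in S\}$. By Lemma~\ref{lem:steps},
\begin{equation} \label{eq:two}
\size{\Delta(z)} \in \{0,2\}.
\end{equation}
Equivalently, two distinct nonadjacent vertices of $\Gamma$ have either no common neighbor or exactly two.

\begin{lem} \label{lem:components}
Each component $X$ of $L$ is a complete graph, or a hexagon with vertices $\pm s_1,\pm s_2,\pm s_3$, where $s_1+s_2+s_3=0$.
\end{lem}

\begin{proof}
Suppose $X$ is not complete, and let $s \in X$. As $X$ is connected and regular, $L(s)$ contains distinct nonadjacent vertices $x,y$. For any such pair, $\Delta(x-y)$ contains $x$, $x-s$, $-y$ and $s-y$. By \eqref{eq:two}, $\{x,x-s\}=\{-y,s-y\}$. So either $y=s-x$, or else $y=-x$ and $2s=0$.

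Suppose $2s \neq 0$. Then every nonadjacent pair in $L(s)$ has sum $s$. A third vertex of $L(s)$ would therefore be adjacent to both $x$ and $y$, as are $0$ and $s$. This contradicts \eqref{eq:two}. So $L(s)=\{x,s-x\}$, and $X$ has degree $2$.

Suppose $2s=0$. Then $x-y$ is $2x-s$ or $2x$, and it is neither $0$ nor $s$. Hence $2x \notin \{0,s\}$, and $\pm x$, $s \pm x$ are four distinct vertices of $L(s)$. But the previous case, applied to $x$, says that $X$ has degree $2$. So this case does not occur.

Thus $X$ is a cycle $(x_r)$ with $x_{r-1}+x_{r+1}=x_r$. Then $x_{r+3}=-x_r \neq x_r$, so $X$ is a hexagon, and $x_1+x_3+x_5=0$.
\end{proof}

\begin{lem} \label{lem:pieces}
The set $S$ is a disjoint union of pieces of three kinds:
\begin{enumerate}
\item complete components $X$ of $L$ for which $X \cup \{0\}$ is a subgroup;
\item pairs $\{s,-s\}$ of isolated vertices of $L$;
\item hexagons.
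\end{enumerate}
Each element $s$ of a pair or a hexagon has order $4$ and has the same color as $-s$.
\end{lem}

\begin{proof}
Let $X$ be complete with $\size X \geq 2$. For distinct $s,x \in X$ we have $s-x \in L(s) \subseteq X$, and then $-x=(s-x)-s \in X$. So $X \cup \{0\}$ is a subgroup. The same is true if $X=\{s\}$ and $2s=0$.

Now let $s$ be an isolated vertex with $2s \neq 0$, or a vertex of a hexagon. Then $s$ and $-s$ are distinct and nonadjacent, with no common neighbor in $L$. So their second common neighbor $z$ in $\Gamma$, besides $0$, lies outside $S$. By uniqueness $z=-z$. We have $\Delta(z)=\{s,-s\}$. This set contains $z-s$, which is not $-s$. Hence $z=2s$ and $4s=0$. Finally, $s+s$ and $(-s)+(-s)$ are shortest paths to $z$, so $s$ and $-s$ have the same color by Lemma~\ref{lem:steps}.
\end{proof}

\section{Main results for groups}

We can now classify the reflexive weights and describe all hulls.

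\begin{thm} \label{thm:classification}
A weight on a finite abelian group is reflexive if and only if it is equivalent to a weight of composition type.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:positive}. Let $w$ be reflexive. By Lemma~\ref{lem:steps} we may regard it as taking values in $\N^I$. Let $Y_\nu$ be the pieces of Lemma~\ref{lem:pieces}, and let $H_\nu$ be the subgroup generated by $Y_\nu$. Put $N_\nu=1$ for a piece of the first kind and $N_\nu=2$ otherwise.

By \eqref{eq:nbhd}, the set of colors occurring in $Y_\nu$ is a family $J$. For a pair $q_J=2$, and for a hexagon $q_J=4$. In every case
\[ \size{Y_\nu} = N_\nu(q_J-1), \qquad \size{H_\nu} \leq q_J^{N_\nu}. \]
There are $N_J(q_J-1)$ elements of $S$ with color in $J$, so the $N_\nu$ belonging to $J$ add up to $N_J$. Therefore $\prod_\nu \size{H_\nu} \leq \size A$, by Lemma~\ref{lem:families}. But $S$ generates $A$. Hence $A=\bigoplus_\nu H_\nu$ and $\size{H_\nu}=q_J^{N_\nu}$.

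Now $\Gamma$ is the Cartesian product of the Cayley graphs of the pairs $(H_\nu,Y_\nu)$. Shortest paths in the factors concatenate to shortest paths in $\Gamma$. By Lemma~\ref{lem:steps}, $w$ is the sum of its restrictions to the $H_\nu$. The restriction is a partition weight for a piece of the first kind, the Lee atom for a pair, and a Shrikhande atom for a hexagon. Its index set is the family $J$.

It remains to show that the partitions are reflexive and that the type depends only on $J$. For $i,j,l \in J$ and $a \in S_j$, the number
\[ p^j_{il} = \size{\{s \in S_i : a-s \in S_l\}} = M_{i^*,\,e_l-e_j}(a) \]
does not depend on $a$, by Lemma~\ref{lem:affine}. The elements $s$ and $a-s$ counted here lie in $L(a)$, hence in the piece containing $a$. For a piece of the first kind, these numbers are therefore structure constants of the partition of $H_\nu$ by color. The other nonzero constants are $p^0_{ii^*}=k_i$ and $p^j_{0j}=p^j_{j0}=p^0_{00}=1$. So the partition is reflexive, and its type depends only on $J$.

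In a hexagon we have $L(s_1)=\{-s_2,-s_3\}$, and $s_1=(-s_2)+(-s_3)$ matches $c_1=c_2+c_3$ in the Klein group; likewise for $s_2$ and $s_3$. Also $i^*=i$, and by \eqref{eq:nbhd} exactly $k_i$ of $s_1,s_2,s_3$ have color $i$. So the model has the same constants as above. Finally, if $q_J=2$, every atom of the family has the type of $\Z/2\Z$.
\end{proof}

Call a weight \emph{decomposable} if $A=A_1 \oplus A_2$, with both summands nonzero, and $w(a_1+a_2)=w(a_1)+w(a_2)$. Call it \emph{exceptional} if it is refined by a Lee atom or a Shrikhande atom on $A$. This can happen only for $A \cong \Z/4\Z$ or $A \cong (\Z/4\Z)^2$.

\begin{thm} \label{thm:repair}
Let $w$ be any weight on $A$. For every $n$, the coarsest reflexive partition of $A^n$ refining $\PP_n(w)$ is $\PP_n(\overline w)$, where $\overline w$ is the following weight of composition type.
\begin{enumerate}
\item If $w$ is indecomposable, $\overline w$ is a single atom. Unless $w$ is exceptional, it is the partition weight of the coarsest reflexive partition of $A$ refining $\PP_1(w)$.
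\item In general, write $A = \bigoplus_\mu A_\mu$ so that $w$ is the sum of indecomposable weights on the $A_\mu$. Then $\overline w$ is the sum of their hulls. Two of these atoms share their index set exactly when some bijection of their index sets preserves the type and the values of $w$, and they are then identified by that bijection.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:hull} and Theorem~\ref{thm:classification}, we may take $\overline w$ to have composition type. Since $w$ is a linear function of $\overline w$, it is the sum of its restrictions to the subgroups $H_\nu$ carrying the atoms. So if $w$ is indecomposable, there is only one atom. If $w$ is not exceptional, this is a partition atom, and its partition is identified by the case $n=1$. This proves (1).

For (2), let $W$ be the sum of the hulls of the $w|_{A_\mu}$, with disjoint index sets. It is reflexive and refines $w$, so it refines $\overline w$. Thus $\overline w$ is the sum of its restrictions to the $A_\mu$, and each element of irreducible $\overline w$-weight lies in a single $A_\mu$. If $s$, $s'$ and $s-s'$ are such elements, they lie in the same $A_\mu$. So each piece $Y_\nu$ of $\overline w$ lies in one $A_\mu$. By indecomposability, each $A_\mu$ is a single $H_\nu$. The atom on $H_\nu$ is reflexive and refines $w|_{A_\mu}$, and it is refined by $W|_{A_\mu}$. It is therefore the hull of $w|_{A_\mu}$.

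If two atoms of $\overline w$ share their index set, the identification preserves the type and the values of $w$. Conversely, given such a bijection, use it to identify the two index sets in $W$. The result has composition type and still refines $w$, so it refines $\overline w$. Hence $\overline w$ makes the same identification.
\end{proof}

Say that vectors $\omega_0,\ldots,\omega_d$ have \emph{distinct $n$-fold sums} if different multisets of $n$ of them have different sums.

\begin{cor} \label{cor:length}
Let $w$ be neither decomposable nor exceptional, with distinct values $0=\omega_0,\omega_1,\ldots,\omega_d$.
\begin{enumerate}
\item A reflexive partition refining $\PP_n(w)$ has at least $\binom{n+d}{d}$ blocks.
\item $\PP_n(w)$ is reflexive if and only if $\PP_1(w)$ is reflexive and the $\omega_i$ have distinct $n$-fold sums.
\end{enumerate}
The same holds for any weight whose hull is a partition weight.
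\end{cor}

\begin{proof}
The hull is the partition weight of a partition $\PP$ that refines $\PP_1(w)$, and so has at least $d+1$ blocks. This gives (1). The partition $\PP_n(w)$ is reflexive if and only if it equals $\PP_n(\overline w)$, that is, if and only if the weight of a word determines the number of its entries in each block of $\PP$. Singletons show that this forces $\PP=\PP_1(w)$, and (2) follows.
\end{proof}

\part{Linear Codes over Finite Rings}

\section{Constructions}

In this section we construct linear codes that agree for one weight and differ for another.

Let $R$ be a finite ring with $1$ and unit group $\U$, and let $A$ be a left $R$-module. Replacing $R$ by a quotient, we assume that $A$ is faithful. Then every nonunit annihilates some nonzero element of $A$. A \emph{linear code} is a submodule of $A^n$. For a function $f$ on $A$ and $r \in R$, write $f \circ r$ for $a \mapsto f(ra)$.

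A weight $u$ \emph{splits} if there is an idempotent $e \neq 0,1$ with $u(a)=u(ea)+u((1-e)a)$ for all $a$. The definition for right modules is symmetric. An indecomposable weight does not split, and no weight splits if $R$ is local.

All functions below take values in $\Q$-vector spaces. Put $f[\theta]=\sum_a \theta(a)f(a)$, and let $\Theta$ be the group of functions $\theta: A \to \Z$ with sum zero. Then $u$ is an affine function of $f$ if and only if every $\theta \in \Theta$ with $f[\theta]=0$ has $u[\theta]=0$. The next lemma uses the classical alternating-cube construction of switching components in discrete tomography.

\begin{lem} \label{lem:switch}
Let $\HH$ be a nonempty finite set of functions on $A$, and suppose $u$ is not an affine function of any of them. Then there are lists $\theta_1,\ldots,\theta_m$ and $\theta'_1,\ldots,\theta'_m$ in $\Theta$ such that
\[ \sum_k t^{f[\theta_k]} = \sum_k t^{f[\theta'_k]} \quad (f \in \HH), \qquad
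\sum_{g \in \U}\sum_k t^{(u\circ g)[\theta_k]} \neq \sum_{g \in \U}\sum_k t^{(u \circ g)[\theta'_k]} . \]
\end{lem}

\begin{proof}
For $f \in \HH$, choose $\tau_f \in \Theta$ with $f[\tau_f]=0$ and $u[\tau_f] \neq 0$. Given $\tau \in \Theta$, list the elements $\tau+\sum_{f \in E}\tau_f$, $E \subseteq \HH$, putting those with $\size E$ even in the first list and the others in the second. For any function $h$,
\[ \sum_k t^{h[\theta_k]} - \sum_k t^{h[\theta'_k]} = t^{h[\tau]} \prod_{f \in \HH} \bigl(1-t^{h[\tau_f]}\bigr). \]
This is zero for $h \in \HH$. Its sum over $h = u \circ g$, $g \in \U$, is a linear combination of the characters $\tau \mapsto t^{(u \circ g)[\tau]}$ of $\Theta$. The coefficient of the character $t^{u[\tau]}$ is a positive integer times $\prod_f (1-t^{u[\tau_f]})$, which is nonzero. By the linear independence of characters, the sum is nonzero for some $\tau$.
\end{proof}

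For $x \in R^m$, define right ideals
\[ \fa_i = \sum_{j \neq i} x_jR, \qquad \fb_i = \{r \in R : x_ir \in \fa_i\}. \]
Call the index $i$ \emph{active} if $\fb_i \neq R$. Let $f_{x,i}(a)$ be the average of $f$ over the coset $x_ia+\fa_iA$. The function $f_{x,i}$ is invariant under translation by $\fb_iA$, so it is constant when $i$ is not active. Call $x$ \emph{special} if it is a singleton whose nonzero entry is a unit.

\begin{lem} \label{lem:active}
At most $\log_2\size R$ indices are active. Suppose $x$ is not special, $E$ is a nonempty set of active indices, and $u$ is a weight that does not split. Then $u$ is not an affine function of $\sum_{i \in E} f_{x,i}$, for any $f$.
\end{lem}

\begin{proof}
Let $\fa=\sum_j x_jR$. Then $R/\fb_i \cong \fa/\fa_i$. The map $\fa \to \bigoplus_i \fa/\fa_i$ is onto, because $x_iR$ maps onto the $i$th summand. Hence $\prod_i \size{R/\fb_i} \leq \size R$, which proves the first claim.

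Suppose $u$ is an affine function of $\sum_{i \in E} f_{x,i}$, and let $\fb=\bigcap_{i \in E}\fb_i$. Then $u$ vanishes on $\fb A$, so $\fb A=0$ and $\fb=0$. The map $R \to \bigoplus_{i \in E} R/\fb_i$ is thus injective, and by the inequality it is bijective. If $E=\{i\}$, then $\size{\fa/\fa_i}=\size R$. So $\fa_i=0$ and $x_iR=R$, and $x$ is special. Otherwise, fix $i \in E$. Then $R$ is the direct sum of the nonzero right ideals $\fb_i$ and $\bigcap_{j \in E,\, j \neq i}\fb_j$. Write them as $(1-e)R$ and $eR$, with $e$ idempotent. Now $f_{x,i}(a)$ depends only on $ea$, and the other terms depend only on $(1-e)a$. Since $u(0)=0$, it follows that $u$ splits.
\end{proof}

\begin{thm} \label{thm:construction}
Let $w$ and $u$ be weights on $A$, and suppose no $w \circ g$, $g \in \U$, refines $u$.
\begin{enumerate}
\item There are linear codes $C_1,\ldots,C_m$ and $D_1,\ldots,D_m$, all of the same length and size, with
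\[ \sum_k \wwe^w_{C_k} = \sum_k \wwe^w_{D_k}, \qquad \sum_k \wwe^u_{C_k} \neq \sum_k \wwe^u_{D_k}. \]
\item If $u$ does not split, there are linear codes $C,D$ of the same length with $\wwe^w_C=\wwe^w_D$ and $\wwe^u_C \neq \wwe^u_D$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\HH$ consist of the $w \circ r$ for all $r \in R$ and the $u \circ r$ for nonunits $r$. A nonunit annihilates some $a \neq 0$, and $u(a) \neq u(0)$, so Lemma~\ref{lem:switch} applies. Fix a large integer $N$. For $\theta$ in either list, take the cyclic code generated by a word in which each $a \in A$ occurs $N+\theta(a)>0$ times. It has length $N\size A$ and size $\size R$. For $h=w$ or $h=u$, its enumerator is
\[ \sum_{r \in R} t^{N (h \circ r)[1] + (h \circ r)[\theta]}, \]
where $1$ is the constant function. Since $(u \circ g)[1]=u[1]$ for all units $g$, the claim follows from Lemma~\ref{lem:switch}.

(2) Let $\HH$ consist of the $w \circ g$, $g \in \U$, and all the sums $\sum_{i \in E}h_{x,i}$, where $h \in \{w,u\}$, $x$ is a non-special vector of any length, and $E$ is a nonempty set of active indices. This set is finite, because $\size E \leq \log_2 \size R$ and $h_{x,i}$ depends only on $h$, $x_i$ and $\fa_i$. By Lemma~\ref{lem:active} we may apply Lemma~\ref{lem:switch}, obtaining two lists of length $m$.

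Let $C$ be the image of $R^m$ under the coordinate functionals $x \mapsto \sum_i x_ia_i$, where $(a_1,\ldots,a_m) \in A^m$ is used with multiplicity $N+\sum_i \theta_i(a_i)$. Define $D$ in the same way from the $\theta'_i$. For large $N$ all multiplicities are positive, so both maps are injective. Both codes have length $N\size A^m$. Put $Q=\size A^{m-1}$. The $h$-weight of the codeword of $x$ in $C$ is
\[ c_h(x) + Q \sum_{i \text{ active}} h_{x,i}[\theta_i], \qquad c_h(x) = N \sum_{a \in A^m} h\Bigl(\sum_i x_ia_i\Bigr). \]

Fix a non-special $x$, with set of active indices $E_x$. The term $c_h(x)$ is unchanged when the entries of $x$ are permuted. So the rearrangements of $x$ together contribute to $\wwe^h_C$ a multiple, independent of the list, of
\[ \sum_{\iota} \prod_{i \in E_x} t^{Q h_{x,i}[\theta_{\iota(i)}]}, \]
where $\iota$ runs over the injections $E_x \to \{1,\ldots,m\}$. By inclusion--exclusion, this is a fixed polynomial in the sums $\sum_k t^{Qf[\theta_k]}$, where $f=\sum_{i \in E}h_{x,i}$ and $\emptyset \neq E \subseteq E_x$. These $f$ belong to $\HH$. Hence the non-special vectors contribute equally to $\wwe^h_C$ and $\wwe^h_D$, for both weights.

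The special vectors contribute $t^{NQh[1]} \sum_{g \in \U}\sum_k t^{Q(h \circ g)[\theta_k]}$. By Lemma~\ref{lem:switch}, this is the same for $C$ and $D$ when $h=w$, and different when $h=u$.
\end{proof}

\section{Main results for rings}

We now apply the constructions to dual codes. The group $\ah$ is a faithful right $R$-module, by $\langle a,br\rangle=\langle ra,b\rangle$, and the dual of a linear code is a submodule of $\ah^n$.

Let $w$ be a weight on $A$ and $v$ a weight on $\ah$. A \emph{MacWilliams transform from $w$ to $v$ in length $n$} is a $\C$-linear map $T$ such that
\[ \wwe^v_{C^\perp} = \frac{1}{\size C}\, T(\wwe^w_C) \]
for all linear codes $C \subseteq A^n$. We say that $w$ \emph{determines} $v$ if $\wwe^w_C=\wwe^w_D$ implies $\wwe^v_{C^\perp}=\wwe^v_{D^\perp}$, for all linear codes $C,D$ of the same length. By \eqref{eq:poisson},
\begin{equation} \label{eq:dualenum}
\wwe^v_{C^\perp} = \frac{1}{\size C}\sum_{x \in C} K^v_x .
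\end{equation}

\begin{thm} \label{thm:oneway}
There is a MacWilliams transform from $w$ to $v$ in every length if and only if $w \circ g$ refines $v^*$ for some $g \in \U$. If $v$ does not split, this is also equivalent to the condition that $w$ determines $v$.
\end{thm}

\begin{proof}
Suppose $w \circ g$ refines $v^*$. Then $K^v_x$ depends only on $w(gx)$, in each length. Since $gC=C$, \eqref{eq:dualenum} gives a transform. A transform in every length shows that $w$ determines $v$, because $\wwe^w_C$ determines $\size C$.

Conversely, suppose transforms exist, and let $C_k$, $D_k$ be codes of one length and size with $\sum_k \wwe^w_{C_k}=\sum_k \wwe^w_{D_k}$. Repeating every coordinate $j$ times preserves this equality. So \eqref{eq:dualenum} gives
\[ \sum_k \sum_{x \in C_k} (K^v_x)^j = \sum_k \sum_{x \in D_k} (K^v_x)^j \qquad (j \geq 1). \]
The $K_x^v$ are nonzero elements of a domain of characteristic zero, so the two multisets of these elements agree. That is, $\sum_k \wwe^{v^*}_{C_k}=\sum_k \wwe^{v^*}_{D_k}$. By Theorem~\ref{thm:construction}(1), some $w \circ g$ refines $v^*$.

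If $w$ merely determines $v$, the same argument applies to a single pair $C,D$. We may then use Theorem~\ref{thm:construction}(2), provided $v^*$ does not split. Suppose it splits along $e$. Then $K^v_aK^v_0=K^v_{ea}K^v_{(1-e)a}$, so $a \mapsto K_a^v$ is a product of functions on $eA$ and $(1-e)A$. By Fourier inversion, $b \mapsto t^{v(b)}$ is a product of functions on $\ah e$ and $\ah(1-e)$. Hence $v$ splits.
\end{proof}

Thus, for a weight $v$ that does not split, $v^*$ is, up to a unit, the coarsest weight whose enumerator determines the $v$-weight enumerator of the dual code. Exchanging left and right gives the corresponding statements from $v$ to $w$.

\begin{thm} \label{thm:twoway}
Suppose there are MacWilliams transforms in every length from $w$ to $v$ and from $v$ to $w$. Alternatively, suppose neither weight splits and each determines the other. Then $w$ and $v$ are equivalent to weights of composition type, and $v^*$ is equivalent to $w \circ g$ for some $g \in \U$.
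\end{thm}

\begin{proof}
By Theorem~\ref{thm:oneway} in both directions, and Lemmas~\ref{lem:partitions} and~\ref{lem:dual},
\[ \size{\PP_n(w)} \geq \size{\PP_n(v^*)} \geq \size{\PP_n(v)} \geq \size{\PP_n(w^*)} \geq \size{\PP_n(w)} . \]
So equality holds throughout. Both weights are reflexive, and $\PP_n(w \circ g)=\PP_n(v^*)$ for all $n$. Apply Theorem~\ref{thm:classification} and Lemma~\ref{lem:linear}.
\end{proof}

Now let $R$ be a Frobenius ring and $A=R$. There is a character $\chi$ such that $\langle a,b\rangle=\chi(ab)$ identifies $\ah$ with $R$, and then the dual of a left linear code is its right annihilator for the dot product \cite{W99}. We have $\chi(rs)=\chi(s\sigma(r))$ for an automorphism $\sigma$ of $R$, so $r$ acts on $\ah=R$ as right multiplication by $\sigma(r)$. Thus $w$ splits on $\ah$ when $w(b)=w(be)+w(b(1-e))$ for some idempotent $e \neq 0,1$ and all $b$. In the language of \cite{W24}, $w$ \emph{respects duality} if it determines itself.

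\begin{cor} \label{cor:frobenius}
A weight $w$ on a finite Frobenius ring has a MacWilliams transform to itself in every length if and only if it is equivalent to a weight of composition type and $w^*$ is equivalent to $w \circ g$ for some unit $g$. If $w$ does not split on $\ah$, this holds if and only if $w$ respects duality.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:oneway} with $v=w$. If $w \circ g$ refines $w^*$, then $\size{\PP_n(w)} \geq \size{\PP_n(w^*)} \geq \size{\PP_n(w)}$, and we conclude as in Theorem~\ref{thm:twoway}.
\end{proof}

A weight on $R$ has \emph{maximal symmetry} if $w(grg')=w(r)$ for all units $g,g'$. For the rings studied in \cite{W24} we can give a complete answer in each length. Call the following weights on three rings \emph{sporadic}. On $\Z/4\Z$, $\F_2[\theta]/(\theta^2)$ or $M_{2\times2}(\F_2)$, take one value $\omega$ on the units and the value $2\omega$ on the nonzero nonunits. Up to equivalence these are the homogeneous weights, and they satisfy the MacWilliams identities \cite{W24}.

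\begin{thm} \label{thm:maxsym}
Let $R$ be a local Frobenius ring or $M_{k \times k}(\F_q)$. Let $w$ be a weight with maximal symmetry that is not sporadic, with distinct values $0=\omega_0,\omega_1,\ldots,\omega_d$, and let $\PP=\PP_1(w)$.
\begin{enumerate}
\item The hull of $w$ is a partition weight.
\item There is a MacWilliams transform from $w$ to itself in length $n$ if and only if $\PP^*=\PP$ and the $\omega_i$ have distinct $n$-fold sums.
\item $w$ respects duality if and only if $\PP^*=\PP$ and $\omega_1,\ldots,\omega_d$ are linearly independent over $\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The two-sided orbits of $\U$ form a reflexive partition refining $\PP$, so $\overline w$ has maximal symmetry. Form $S$ for $\overline w$ as in Section~\ref{sec:singletons}. If $S=R-\{0\}$, then $\overline w$ is a partition weight. Suppose not. We show that $\overline w$, and hence $w$, is sporadic.

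Let $R$ be local. As $S$ generates $R$ additively, it contains a unit, hence all units. An element $z \notin S \cup\{0\}$ is a nonunit, so $\U \subseteq \Delta(z)$. By \eqref{eq:two}, $\size\U \leq 2$. Thus $\size R=4$, the maximal ideal is $\{0,z\}$, and $\overline w(z)=2\overline w(1)$.

Let $R=M_{k\times k}(\F_q)$ with $k \geq 2$, so that $S$ is a union of rank classes. Suppose $S$ contains the matrices of rank $1$. Let $r \geq 2$ be the least positive rank missing from $S$, and let $z = \left[\begin{smallmatrix} I_r & 0 \\ 0 & 0\end{smallmatrix}\right]$. Then $\Delta(z)$ contains every idempotent of rank $1$ in the upper left block. There are more than two, contrary to \eqref{eq:two}. So the matrix unit $z=E_{12}$ is not in $S$, and $S$ contains the matrices of some rank $i \geq 2$. Now $\Delta(z)$ contains every matrix $\left[\begin{smallmatrix} U & * \\ 0 & 0\end{smallmatrix}\right]$ with $U$ upper unitriangular of size $i$. Hence $q^{\binom i2+i(k-i)} \leq 2$. This forces $q=k=i=2$ and $\overline w(z)=2\overline w(1)$.

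(2) If the conditions hold, then $K^w_x$ depends only on the number of entries of $x$ in each block of $\PP$, hence only on $w(x)$. So \eqref{eq:dualenum} gives a transform. Conversely, let $T$ be a transform, and put $\Phi(x)=K^w_x-T(t^{w(x)})$. Then $\Phi$ has sum zero over every linear code. Maximal symmetry and $\chi(gab)=\chi(ab\sigma(g))$ give $\Phi(gx)=\Phi(x)$ for units $g$. Over a finite ring, the generators of $Rx$ are the unit multiples of $x$ \cite[Proposition~5.1]{W99}. Induction on $\size{Rx}$ now shows that $\Phi=0$. So $\PP_n(w)$ refines its dual, and by Lemma~\ref{lem:partitions} it equals its dual and is reflexive. By (1) and Corollary~\ref{cor:length}, the $n$-fold sums are distinct. Singletons show that $\PP$ refines $\PP^*$, so $\PP=\PP^*$.

(3) The weight does not split. For a local ring this is clear. For a matrix ring, take $b$ of rank $1$ with $be$ and $b(1-e)$ both nonzero; splitting would give $w(b)=2w(b)$. By Corollary~\ref{cor:frobenius}, $w$ respects duality if and only if (2) holds for all $n$. The $n$-fold sums are distinct for all $n$ exactly when $\omega_1,\ldots,\omega_d$ are independent.
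\end{proof}

For integer-valued weights, (3) leaves only the multiples of the Hamming weight. This covers the cases left open in \cite{W24}.

\section{Examples}

We end with four examples, illustrating the failure length, the cost of a repair, the third atom, and the need for the splitting hypothesis.

\begin{ex} \label{ex:threshold}
If $0<a<b$ are coprime integers, then $0,a,b$ have distinct $n$-fold sums exactly when $n<b$. The homogeneous weight on $M_{2\times2}(\F_q)$ has values $q^2-q$ and $q^2-q-1$ in ranks $1$ and $2$, and the rank partition is its own dual \cite{W24}. So for $q>2$, Theorem~\ref{thm:maxsym} shows that a transform exists exactly in the lengths $n<q^2-q$.

The rank weight on $M_{k\times k}(\F_q)$, $k \geq 2$, gives the sum-rank metric. Since $1+1=0+2$, it has a transform only in length $1$. Its coarsest repair in length $n$ is the rank partition enumerator, with $\binom{n+k}{k}$ blocks.
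\end{ex}

\begin{ex}
Let $v$ be the Lee weight on $\Z/m\Z$. It is indecomposable, because a generator has the least positive weight. Its level sets $\{\pm a\}$ form a reflexive partition. So for $m \neq 4$, its hull is the partition weight of these sets, in agreement with \cite{BCW}.

More is true when $m=2d+1 \geq 5$. Put $\vartheta=2\pi a/m$ and $c_a=\cos d\vartheta$. Summing two geometric series gives
\[ (1-2t\cos\vartheta+t^2)\,K^v_a = (1-t)(1+t-2c_at^{d+1}). \]
The numbers $c_0,\ldots,c_d$ are distinct and nonzero, so the trinomials on the right are pairwise coprime. Each $K^v_a$ has degree $d \geq 2$ and at most a simple zero at $t=1$. It therefore has a root shared by no other member of $K^v_0,\ldots,K^v_d$. These polynomials are thus multiplicatively independent, and $v^*$ is equivalent to the partition weight of the sets $\{\pm a\}$. By Theorem~\ref{thm:oneway}, any weight that determines the Lee weight enumerators of dual codes must count the entries $\pm a$ separately for every $a$.
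\end{ex}

\begin{ex} \label{ex:gray}
Let $\phi$ be the Gray map, sending $0,1,2,3 \in \Z/4\Z$ to $00,01,11,10$. For $(a,a') \in (\Z/4\Z)^2$, write $\phi(a)$ above $\phi(a')$, and count the columns equal to each nonzero vector of $\F_2^2$. The result is the finest Shrikhande atom, with $s_1=(1,0)$ and $s_2=(0,1)$. For a $\Z/4\Z$-linear code $C$, the sum of $f_Z$ over $C \times C$ is therefore the biweight enumerator $\mathcal J_{\phi(C)}$ of the binary code $\phi(C)$.

Index the variables by $\F_2^2$, put $\xi_c(Z)=\sum_{c'}(-1)^{c \cdot c'}Z_{c'}$, and use the pairing $i^{ab+a'b'}$. The calculation in Theorem~\ref{thm:positive} gives $\ft{f_Z}(b,b')=f_{\xi(Z)}(b,-b')$. Since $C^\perp=-C^\perp$, we obtain
\[ \mathcal J_{\phi(C)}(Z) = \frac{1}{\size{C^\perp}^2}\, \mathcal J_{\phi(C^\perp)}(\xi(Z)). \]
This is the identity satisfied by the biweight enumerators of dual binary linear codes. It applies, for instance, to the nonlinear Kerdock and Preparata-like codes of \cite{HKCSS}.

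The analogous weight on $(\Z/4\Z)^3$, which counts columns of three words, is not reflexive. Its set $S$ has $14$ elements, none of order $2$. So there could be no partition atom, while Lee and Shrikhande atoms would supply at most $8$ elements of $S$.
\end{ex}

\begin{ex} \label{ex:split}
Let $R=\F_2\times\F_2\times\F_2$, and let $w$ be the sum of weights on the three factors with nonzero values $(1,0)$, $(0,1)$ and $(1,1)$. A linear code is a product of three binary codes, and its enumerator is $W_1(t_1)W_2(t_2)W_3(t_1t_2)$, where the $W_i$ are Hamming weight enumerators. Setting $t_2=0$ recovers $W_1$, setting $t_1=0$ recovers $W_2$, and then $W_3$ is known. So $w$ respects duality. But the elements of irreducible weight do not generate $R$, so $w$ is not reflexive, by Lemma~\ref{lem:steps}. By Corollary~\ref{cor:frobenius}, the rule that produces the dual enumerator cannot be linear in all lengths. We do not classify the split weights that respect duality in this nonlinear way.
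\end{ex}

\end{document}
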